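\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\comb}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\df}{\textbf}

\title{Slits and Comb Percolation on the Star Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When $p$ is close to $1$, the $d$-dimensional comb embeds in the open
set of site percolation on $\Z^d$ with Lipschitz constant $1$ in the
$\infty$-norm. This is optimal, and settles a question left open by
Holroyd and Martin. The same holds for every subgraph of $\Z^d$ that has
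a flat slit of size $r$ within distance $O(r^\alpha)$ of each point,
provided $\alpha<2$. For $\alpha=2$ it can fail with every Lipschitz
constant, and we determine the exact condition on the spacing of the
slits. In the plane the slits may have arbitrary shape, at the cost of a
larger constant. In particular, every subtree of $\Z^2$ has a Lipschitz
embedding.
\end{abstract}

\maketitle

\section{Introduction}

Which graphs can be drawn in $\Z^d$, with bounded stretching, so as to
miss a sparse random set of sites? Let the vertices of a graph $H$ be
independently \df{open} with probability $p$ and \df{closed} with
probability $1-p$. An \df{embedding} of a graph $G$ in $H$ is an
injection between their vertex sets that carries edges to edges.
Following Holroyd and Martin \cite{HM}, we write $p_c(G,H)$ for the
infimum of those $p$ for which, with positive probability, some embedding
of $G$ in $H$ uses only open vertices. Let $|x|$ denote the
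$\infty$-norm. The hosts that concern us are the graphs $\Z^d_{[M]}$, in
which distinct sites $x,y\in\Z^d$ are adjacent if $|x-y|\le M$. The
smallest of them, $\Z^d_{[1]}$, is the \df{star lattice}.

Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS} showed that a
copy of $\Z^{d-1}$ can be embedded in the open set for large $p$. By
contrast, Grimmett and Holroyd \cite{GH} proved that
$p_c(\Z^d,\Z^d_{[M]})=1$ for every $M$. The \df{comb} $\comb^d$ is
obtained from the nearest-neighbour lattice $\Z^d$ by deleting the edges
in direction $e_d$, except for those in the hyperplane $\{z_1=0\}$. The
main theorem of \cite{HM} states that $p_c(\comb^d,\Z^d_{[2]})<1$ for
$d\ge2$. It is observed there that $p_c(\comb^d,\Z^d)=1$, and suggested
that the star lattice might suffice. We prove that it does.

\begin{theorem}[Comb percolation on the star lattice]\label{star}
For every $d\ge2$ we have $p_c(\comb^d,\Z^d_{[1]})<1$.
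\end{theorem}

The proof in \cite{HM} relies on the fact that the comb is a stack of
hyperplanes. Ours needs only that the graph can be cut open in enough
places, and we can say exactly how many places are enough.

Regard the edges of a subgraph $G$ of $\Z^d$ as closed segments in
$\R^d$. An \df{$r$-slit} of $G$ with \df{centre} $c\in\R^d$ is a set
\[
\{x\in\R^d: x_i=c_i,\ |x-c|\le r\},
\qquad\text{where }c_i\in\Z+\tfrac12,
\]
that meets no edge of $G$. The direction $i$ may vary from slit to slit.
A \df{gauge} is a function $\rho:(0,\infty)\to(0,\infty)$ such that
$\rho(1)\ge1$ and $\rho(r)/r^{1+\delta}$ is non-decreasing for some
$\delta\in(0,1]$. We call $G$ a \df{$\rho$-slit graph} if there is a
constant $A$ such that, for all $r\ge1$, every point of $\R^d$ is within
distance $A\rho(r)$ of the centre of an $r$-slit. The decisive condition
involves the iterates $\rho^{\circ k}$ of the gauge:
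\begin{equation}\label{sum}
\sum_{k\ge0}2^{-k}\log\rho^{\circ k}(r)<\infty
\qquad\text{for every }r\ge1.
\end{equation}

\begin{theorem}[Slit criterion]\label{slit}
Let $d\ge2$ and let $\rho$ be a gauge.
\begin{enumerate}
\item[(a)] If \eqref{sum} holds, then $p_c(G,\Z^d_{[1]})<1$ for every
$\rho$-slit subgraph $G$ of $\Z^d$.
\item[(b)] If \eqref{sum} fails, then there is a connected $\rho$-slit
subgraph $G$ of $\Z^d$ such that $p_c(G,\Z^d_{[M]})=1$ for every $M$.
\end{enumerate}
\end{theorem}

For $\rho(r)=r^\alpha$ we have $\log\rho^{\circ k}(r)=\alpha^k\log r$,
which gives the following threshold.

\begin{corollary}
Let $d\ge2$ and $\alpha>1$. Every $r^\alpha$-slit subgraph $G$ of $\Z^d$
satisfies $p_c(G,\Z^d_{[1]})<1$ if and only if $\alpha<2$.
\end{corollary}

The comb has an $r$-slit within distance $r+1$ of every point, so
Theorem~\ref{star} is a special case. The graphs in part (a) can be much
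richer than the comb: they may retain all but an arbitrarily small
proportion of the edges of $\Z^d$. Part (b) strengthens the theorem of
\cite{GH} quoted above.

In two dimensions we can dispense with flatness. A \df{face} of a
subgraph of $\Z^2$ is a component of its complement in $\R^2$. Faces may
be unbounded. Products of graphs are Cartesian.

\begin{theorem}[Faces of arbitrary shape]\label{planar}
There is an absolute constant $M$ with the following property. Let $\rho$
be a gauge satisfying \eqref{sum}. Let $G$ be a subgraph of $\Z^2$ such
that, for some $A$ and all $r\ge1$, every point is within distance
$A\rho(r)$ of a face of diameter at least $r$. Then
$p_c(G\times\Z^{d-2},\Z^d_{[M]})<1$ for all $d\ge2$.
\end{theorem}

By Theorem~\ref{slit}(b), condition \eqref{sum} cannot be weakened here
when $d=2$. In both positive results, the bound on $p$ and the almost
sure event on which the embedding exists depend only on $d$, $\rho$ and
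$A$. All faces of a tree are unbounded, so we obtain the following. The
comb $\comb^d\cong\comb^2\times\Z^{d-2}$ is one instance.

\begin{corollary}[All trees]
Let $d\ge2$, and let $M$ be as in Theorem~\ref{planar}. For $p$
sufficiently close to $1$, almost surely the open set of $\Z^d_{[M]}$
contains an embedded copy of $G\times\Z^{d-2}$ for every subtree $G$ of
$\Z^2$.
\end{corollary}

We do not know whether $M=1$ is possible in Theorem~\ref{planar}, nor
whether every subtree of $\Z^d$ has a Lipschitz embedding in percolation
on $\Z^d$ when $d\ge3$. Note also that Theorem~\ref{slit} is a criterion
for the class of $\rho$-slit graphs; an individual graph may embed for
other reasons.

Several ingredients have precedents. We split the closed sites into
isolated islands of increasing size by the method of Durand, Romashchenko
and Shen \cite{DRS}, which goes back to G\'acs \cite{Gacs}. A series of
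the form \eqref{sum} appears in \cite{DRS} as a sufficient condition for
such a splitting. Matching bad regions with suitable partners by maps of
summable distortion is central to the embeddings of random sequences and
fields by Basu and Sly \cite{BS} and Basu, Sidoravicius and Sly
\cite{BSS}. The obstruction in Theorem~\ref{slit}(b) is topological, as
is the one in \cite{GH}. We reach it through a scaling limit of the
embedding, as in \cite{BK,McM}, together with degree theory, as in
\cite{DKK}.

\section{Outline of Proof}\label{outline}

We build an embedding in three steps. First we prise the slits open,
deterministically, so that the vertices of $G$ form a set with holes of
many sizes. Next we deform space slightly to carry the holes onto the
closed sites. Finally we round the resulting points to the lattice.

Fix $d$, $A$, and a gauge $\rho$ satisfying \eqref{sum}. In proving the
positive results we may assume that $G$ contains every site, by adding
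isolated vertices. Let $u\ge100$ be a large constant, depending only on
$d$ and $A$. Put $u_k:=2^ku$ and $r_0:=u$, and define
\begin{equation}\label{scales}
\ell_k:=u_k^2r_k,\qquad R_k:=u_k\rho(\ell_k),\qquad r_{k+1}:=u_k^2R_k.
\end{equation}
Each of $r_k,\ell_k,R_k,r_{k+1}$ is at least $u_k$ times the preceding
one. At level $k$, the islands of closed sites will have size $r_k$, and
the slits will have size $\ell_k$ and spacing of order $R_k$.

Call $X\subseteq\R^d$ \df{$n$-perforated} if, for each $k\le n$, every
point of $\R^d$ is within distance $u_kR_k$ of some $y$ with
$\dist(y,X)\ge10r_k$. We write $\Lip$ for the Lipschitz constant and
$B(x,r)$ for an open ball. Recall that a map $h:\R^d\to\R^d$ with
$\Lip(h-\id)\le\frac12$ is a $2$-bi-Lipschitz homeomorphism. The next
result is the only probabilistic input to the positive results.

\begin{proposition}[Avoidance]\label{avoid}
Let $T$ be an invertible linear map of $\R^d$. If $p$ is sufficiently
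close to $1$, then a.s.\ there exists $D<\infty$ with the following
property. For every finite set $E$ of closed sites there is an $n$ such
that, for every $n$-perforated set $X$, some map $g:\R^d\to\R^d$
satisfies
\[
\Lip(g-\id)\le80/u,\qquad |g(0)|\le D,\qquad
\dist\bigl(g(X),T^{-1}E\bigr)\ge u.
\]
\end{proposition}

It is enough to treat finite sets $E$, by the following observation.

\begin{lemma}\label{compact}
Suppose that for each finite set $E$ of closed sites there is an
embedding $F_E$ of $G$ in $\Z^d_{[M]}$ whose image avoids $E$, and that
$\sup_E|F_E(z)|<\infty$ for every vertex $z$. Then $G$ embeds in the open
set of $\Z^d_{[M]}$.
\end{lemma}

\begin{proof}
Let $E$ increase to the set of all closed sites, and take a pointwise
subsequential limit.
\end{proof}

Rounding is delicate when $M=1$. A map that shortens edges leaves room
for perturbation, but rounding it may identify two neighbours. We start
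instead from an integer matrix that sends edges of $\Z^d$ to diagonals of
the star lattice. We then allow the first two coordinates of the image to
be adjusted only across two disjoint families of edges. Thus no edge is
collapsed.

A face of arbitrary shape poses a different problem, because its two
sides may interlock at every scale. We open it by a map whose distortion
is bounded but not small. To stop the distortion from accumulating, we
modify each such map to be a translation wherever a smaller face is to be
opened.

The reason for \eqref{sum} is as follows. Suppose that holes of size $r$
are $\rho(r)$ apart. Two obstacles that each need such a hole, and are
somewhat closer together than $\rho(r)$, must share one. Together they
therefore need a hole of size about $\rho(r)$. Iterating, $2^k$ closed
cubes can demand a hole of size about $\rho^{\circ k}(r)$. The series
\eqref{sum} measures the entropy per cube of these configurations.

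We open the slits in Section~\ref{sec:open} and carry out the rounding in
Section~\ref{sec:round}. Theorem~\ref{planar} is proved in
Section~\ref{sec:planar}, Proposition~\ref{avoid} in
Section~\ref{sec:avoid}, and Theorem~\ref{slit}(b) in
Section~\ref{sec:sharp}.

\section{Opening the slits}\label{sec:open}

The opening map is discontinuous across slits. It is convenient to give
each site $z$ its own continuous version $\Phi_z$, which treats every
point as lying on the same side of each slit as $z$.

\begin{proposition}\label{open}
Let $G$ be a $\rho$-slit graph with constant $A$, and let $n\ge0$. There
are maps $\Phi_z:\R^d\to\R^d$, for $z\in\Z^d$, with the following
properties, where $\Phi(z):=\Phi_z(z)$.
\begin{enumerate}
\item[(a)] $\Lip(\Phi_z-\id)\le2/u$.
\item[(b)] For all $z,z',x$ and $i$, the $i$th coordinate of
$\Phi_z(x)-\Phi_{z'}(x)$ is a non-negative multiple of $z_i-z_i'$.
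\item[(c)] If $zz'$ is an edge of $G$, then $\Phi_z(x)=\Phi_{z'}(x)$
whenever $|x-z|\le2$.
\item[(d)] The set $\Phi(\Z^d)$ is $n$-perforated.
\item[(e)] For each $z$, there is a bound on $|\Phi(z)|$ that does not
depend on $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We select slits of level $k$ for $k=n,n-1,\dots,0$ in turn. Let $\cO_k$
be the family consisting of $\{0\}$ and the slits already selected at
levels above $k$. For each $m\in10R_k\Z^d$ at distance at least $10R_k$
from all members of $\cO_k$, select an $\ell_k$-slit with centre within
$R_k$ of $m$. This is possible since we may take $u\ge A$. Each slit of
level $k$ is then at distance at least $6R_k$ from the others of level
$k$ and from all members of $\cO_k$.

For a selected slit $s$ of level $k$, centre $c(s)$ and direction $i(s)$,
put
\[
\psi_s(x):=u_k^{-1}\bigl(\ell_k/2-|x-c(s)|\bigr)_+,\qquad
\sigma_s(z):=\sgn\bigl(z_{i(s)}-c(s)_{i(s)}\bigr),
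\]
with $\sgn0=0$. For all $z,x\in\R^d$, define
\[
\Phi_z(x):=x+\sum_s\sigma_s(z)\,\psi_s(x)\,e_{i(s)},\qquad
\Phi(z):=\Phi_z(z).
\]
The functions $\psi_s$ of level $k$ have disjoint supports and are
$u_k^{-1}$-Lipschitz, which gives (a). Property (b) holds term by term,
even for real $z,z'$. If $zz'$ is an edge of $G$ and
$\sigma_s(z)\ne\sigma_s(z')$, then the midpoint of the edge lies in the
hyperplane of $s$ but not in $s$. So $\psi_s$ vanishes within distance
$2$ of $z$, proving (c). Property (e) holds because the slits of level
$k$ are at distance at least $6R_k$ from the origin.

To prove (d), we first show that each slit produces a hole. Let $s$ have
level $k$ and centre $c$, and let $z\in\Z^d$. Put $w:=z-c$ and
$\tau:=\Phi_z(c)-\Phi_c(c)$. By (b) we have
$|w+\tau|\ge\max(|w|,|\tau|)$. The terms contributing to any one
coordinate of $\tau$ have a common sign, and $\sigma_s(z)=\pm1$ while
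$\sigma_s(c)=0$. Hence $|\tau|\ge\psi_s(c)=u_kr_k/2$. Using (a),
\begin{equation}\label{hole}
|\Phi(z)-\Phi(c)|\ge|w+\tau|-\tfrac2u|w|\ge\tfrac12|\tau|\ge10r_k.
\end{equation}

Now let $y\in\R^d$ and $k\le n$. We may assume that $|y-\Phi(z)|<10r_k$
for some $z\in\Z^d$, since otherwise $y$ is itself a point of the
required kind. At most one member of $\cO_k$ meets $B(z,100R_k)$. If
there is one, it lies in a hyperplane perpendicular to an axis. Move $z$
a distance $20R_k$ away from this hyperplane, and round to a nearest
point $m\in10R_k\Z^d$. (If there is none, just round $z$.) A slit of
level $k$ was selected for $m$. Its centre $c$ satisfies
$|c-z|\le26R_k$, and lies on the side of the hyperplane into which we
moved.

Suppose that a slit $s$ of level $j>k$ has $\sigma_s(z)\ne\sigma_s(c)$
and $\psi_s(c)>0$. The segment $[z,c]$ then meets the hyperplane of $s$
within distance $\ell_j/2+26R_k\le\ell_j$ of $c(s)$, and so meets $s$
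itself. This contradicts the choice of $c$. Thus only levels $j\le k$
contribute to $\Phi_z(c)-\Phi_c(c)$, whose norm is therefore at most
$\sum_{j\le k}\ell_j/u_j\le R_k$. By (a),
\[
|y-\Phi(c)|\le10r_k+52R_k+R_k\le u_kR_k.
\]
Together with \eqref{hole}, this proves (d).
\end{proof}

\section{Completing the embedding}\label{sec:round}

In this section we prove Theorem~\ref{slit}(a). Define the $d\times d$
matrix $J$ by
\[
(Jw)_1:=\sum_{i=1}^dw_i,\qquad
(Jw)_{j+1}:=w_j-\sum_{i>j}w_i\quad(1\le j<d).
\]
Its entries lie in $\{-1,0,1\}$, and its first two rows contain no zeros.

\begin{lemma}\label{matrix}
We have $|Jw|\ge|w|$ for all $w\in\R^d$. If $w\in\Z^d\setminus\{0\}$ and
$|Jw|\le1$, then $w=\pm e_i$ for some $i$.
\end{lemma}

\begin{proof}
Put $s_j:=\sum_{i\ge j}w_i$. Then $s_1=(Jw)_1$, and for $j<d$,
\[
|w_j|+|s_{j+1}|=\max\bigl(|s_j|,|(Jw)_{j+1}|\bigr).
\]
By induction, $|w_j|+|s_{j+1}|\le|Jw|$ for all $j<d$. Since $s_d=w_d$,
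the first claim follows. If an integer vector $w$ has at least two
non-zero coordinates, and $w_j$ is the last but one of them, then
$|w_j|+|s_{j+1}|\ge2$. This gives the second claim.
\end{proof}

Let $\eta:=1/(50d^2)$ and $T:=(1-\eta)J$. Take $u$ large enough that
$\epsilon:=100/u$ satisfies $d\epsilon<\eta$.

\begin{lemma}[Rounding]\label{round}
Suppose that the maps $\Phi_z$ satisfy (a)--(c) of
Proposition~\ref{open}, and that $\Lip(g-\id)\le80/u$. Then there is an
embedding $F$ of $G$ in $\Z^d_{[1]}$ such that
$|T^{-1}F(z)-g(\Phi(z))|\le4$ for all $z$.
\end{lemma}

\begin{proof}
Put $f_z:=g\circ\Phi_z$. Each of $g$, $\Phi_z$ and $f_z$ differs from the
identity by an $\epsilon$-Lipschitz map. Let $[z]_j$ be obtained from
$z\in\Z^d$ by rounding each coordinate down to an integer of the same
parity as $j$. If $z=z'+e_i$, then $[z]_j-[z']_j$ is $0$ or $2e_i$, and
it is $0$ for one of $j=1,2$. Define
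\[
\xi_z(x):=(1-\eta)f_z(x)-x,\qquad
F(z)_j:=(Jz)_j+\Bigl\lfloor\bigl(J\xi_z([z]_j)\bigr)_j\Bigr\rfloor.
\]
We have $Tf_z(z)=Jz+J\xi_z(z)$ and $\Lip\xi_z\le2\eta$. Therefore
$|F(z)-Tf_z(z)|\le1+2d\eta\le2$, and Lemma~\ref{matrix} gives the stated
bound.

Next let $z=z'+e_i$, where $zz'$ is an edge of $G$. By (c), the maps
$\xi_z$ and $\xi_{z'}$ agree at $[z']_j$. If $[z]_j=[z']_j$, then
$F(z)_j-F(z')_j=J_{ji}$. Otherwise, the quantity inside the floor changes
by $-2\eta J_{ji}+\theta$ in passing from $z'$ to $z$, where
$|\theta|\le2d\epsilon<2\eta$. If $J_{ji}=\pm1$, the floor thus changes
by $0$ or $-J_{ji}$. If $J_{ji}=0$, it changes by at most $1$. In all
cases $|F(z)_j-F(z')_j|\le1$.

It remains to show that $F$ is injective. Suppose that $F(z)=F(z')$ with
$z\ne z'$. Put
\[
w:=z-z',\qquad\tau:=\Phi_z(z)-\Phi_{z'}(z),\qquad a:=|w|+|\tau|.
\]
Since $w$ is a non-zero integer vector, (b) gives
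\begin{equation}\label{mono}
|w+\tau|\ge\max\bigl(|w|,1+|\tau|\bigr)\ge a/2.
\end{equation}
Fix $j$, and let $x:=[z]_j$ and $x':=[z']_j$. Then $|x-z|\le1$, and both
$|x'-z|$ and $|x-x'|$ are at most $2|w|$. So $\Phi_z(x)-\Phi_{z'}(x')$ is
within $3\epsilon|w|$ of $x-x'+\tau$. Hence $f_z(x)-f_{z'}(x')$ is within
$6\epsilon a$ of $x-x'+\tau$, and $\xi_z(x)-\xi_{z'}(x')$ is within
$8\eta a$ of $\tau$. As this holds for each $j$, the equality
$F(z)=F(z')$ implies
\[
|w+\tau|\le|J(w+\tau)|\le1+8d\eta a.
\]
By \eqref{mono} we deduce first that $a\le3$, and then that
$|\tau|\le24d\eta$. Consequently $|Jw|\le1+48d^2\eta<2$. By
Lemma~\ref{matrix}, we may assume that $w=e_i$.

Choose $j\in\{1,2\}$ with $[z]_j=[z']_j=:x$, and note that $J_{ji}=\pm1$.
By (b) we have $\Phi_z(x)=\Phi_{z'}(x)+te_i$ for some $t\ge0$. So
$f_z(x)-f_{z'}(x)$ is within $\epsilon t$ of $te_i$, and
\[
J_{ji}\,\bigl(J\xi_z(x)-J\xi_{z'}(x)\bigr)_j
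\ge(1-\eta)(1-d\epsilon)t\ge0.
\]
It follows that $J_{ji}\,(F(z)_j-F(z')_j)\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slit}(a)]
Work on the almost sure event of Proposition~\ref{avoid}, with $T$ as
above. Given a finite set $E$ of closed sites, take the corresponding
$n$. Let $\Phi$ be given by Proposition~\ref{open}, and let $g$ be given
by Proposition~\ref{avoid} for $X=\Phi(\Z^d)$. The embedding $F$ of
Lemma~\ref{round} avoids $E$, because $u>4$. Since $|g(x)|\le D+2|x|$,
Proposition~\ref{open}(e) bounds $|F(z)|$ independently of $E$. Now apply
Lemma~\ref{compact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{star}]
Every $c$ with $c_d\in\Z+\frac12$ and $|c_1|>r$ is the centre of an
$r$-slit of $\comb^d$. So Theorem~\ref{slit}(a) applies with
$\rho(r)=r^{3/2}$.
\end{proof}

\section{Faces of arbitrary shape}\label{sec:planar}

Let $G$ be as in Theorem~\ref{planar}, and let $[G]\subset\R^2$ be the
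union of its vertices and edges. Until the proof of that theorem at the
end of this section, norms, distances and balls are Euclidean.

For $t\le\frac12$, let $\cC(t)$ be the class of maps
$h_{1001}\circ\dots\circ h_1$ of $\R^2$ such that $\Lip(h_i-\id)\le t$
for every $i$. All such maps are $K$-bi-Lipschitz homeomorphisms, where
$K:=2^{1001}$. The class is preserved by composition with translations
and by conjugation with similarities. Its advantage is that a member can
be flattened near a point at little cost.

\begin{lemma}[Flattening]\label{flatten}
Let $\chi\in\cC(t)$, $c\in\R^2$ and $0<\ell<R$, and suppose that
$t':=t/(1-\ell/R)\le\frac12$. Then some $\chi'\in\cC(t')$ is a
translation on $B(c,\ell)$ and agrees with $\chi$ outside $B(c,KR)$.
\end{lemma}

\begin{proof}
Write $\chi=h_{1001}\circ\dots\circ h_1$, and put $c_1:=c$ and
$c_{i+1}:=h_i(c_i)$. Let $\pi_i$ be the radial map about $c_i$ that
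collapses $B(c_i,\ell)$ to $c_i$, is the identity outside $B(c_i,R)$, and
is affine in the radius in between. Then $\Lip\pi_i\le1/(1-\ell/R)$.
Replace each $h_i$ by $\id+(h_i-\id)\circ\pi_i$. The new map translates
$B(c_i,\ell)$ onto $B(c_{i+1},\ell)$, and agrees with $h_i$ outside
$B(c_i,R)$. Each $h_i$ shrinks distances by a factor of at most $2$, so
the successive images of a point outside $B(c,KR)$ never enter the
respective balls $B(c_i,R)$.
\end{proof}

A \df{crack} is a self-avoiding path in the dual lattice
$(\Z+\frac12)^2$ that misses $[G]$, and whose diameter equals the
distance between its endpoints. For $\ell\ge10$, every point is within
distance $2A\rho(\ell)+2\ell$ of an endpoint of a crack with diameter in
$[\ell/4,\ell]$. Indeed, start at a nearby dual vertex in a face of
diameter at least $\ell$, and follow a dual path in that face until it
first reaches $\infty$-distance $\lceil\ell/4\rceil$ from its start. Then
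keep the part between two vertices that are furthest apart.

Given $\Phi:[G]\to\R^2$ and an open set $U$, we call $\chi$ a \df{chart
for $\Phi$ over $U$} if $\Phi=\chi$ on $\Phi^{-1}(U)$.

\begin{lemma}[Opening a crack]\label{crack}
Suppose that a crack has an endpoint $c$ and diameter in $[\ell/4,\ell]$,
and put $\Delta:=B(c,25\ell)$. There are a continuous map
$\Theta:[G]\to\R^2$ and two points of $\Delta$, called \df{tips}, with
the following properties.
\begin{enumerate}
\item[(a)] $\Theta$ is the identity outside $\Delta$, and maps
$[G]\cap\Delta$ into $\Delta$.
\item[(b)] $\Theta([G])$ misses some ball of radius $\ell/8$ contained in
$\Delta$.
\item[(c)] The tips are at least $\ell/4$ apart, and are at distance at
least $1/(2K)$ from $\Theta([G])$.
\item[(d)] If $y$ is at distance at least $4s$ from both tips, then
$\Theta$ has a chart in $\cC(\frac14)$ over $B(y,s)$.
\end{enumerate}
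\end{lemma}

\begin{proof}
Choose coordinates, by a similarity, so that the endpoints are
$a=(-1,0)$ and $b=(1,0)$. The crack lies in the rectangle
$P:=[-1,1]\times[-2,2]$, and meets its vertical sides only at $a$ and
$b$. Extend it by the two outward horizontal rays. The resulting simple
curve divides the plane into two regions $W_+$ and $W_-$, with
$W_\pm\subseteq P\cup\{\pm x_2>0\}$. We will place these in separate
copies of $P$.

First we pull the endpoints outwards. Let
\[
S(x):=x+\tfrac14\bigl[(1-|x-b|)_+-(1-|x-a|)_+\bigr]e_1,\qquad
w(y):=\bigl(\tfrac54-|y_1|\bigr)_+.
\]
Then $\Lip(S-\id)\le\frac14$. The tips will be $S(a)$ and $S(b)$, namely
$(\mp\frac54,0)$. For $x\in P$ we have
\[
|S(x)_1|\le\tfrac54-\tfrac14\min(1,|x_2|)\le\tfrac54-\tfrac18|x_2|.
\]
Hence $S(W_\pm)\subseteq\{\pm y_2\ge-8w(y)\}$. The two rays are mapped
into the part of the horizontal axis where $w=0$.

Now we shear. For $|t|\le1$ let
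\[
\psi(y):=\min\bigl\{10w(y),\tfrac12(40-|y_2|)_+\bigr\},\qquad
V_t(y):=y+t\psi(y)e_2.
\]
The function $\psi$ is $10$-Lipschitz, and is $\frac12$-Lipschitz in
$y_2$. So $V_t$ is a homeomorphism, increasing on vertical lines, with
$\Lip V_t^{-1}\le23$. If $|t'-t|=\frac1{1000}$, then
$V_{t'}\circ V_t^{-1}-\id=(t'-t)(\psi\circ V_t^{-1})e_2$ is
$\frac14$-Lipschitz. Therefore $S$ and $V_{\pm1}\circ S$ belong to
$\cC(\frac14)$. Since $\psi=10w$ when $|y_2|\le10$, the map
$V_{\pm1}\circ S$ sends $W_\pm$ into
\[
Z_\pm:=\{\pm y_2\ge2w(y)\}.
\]

Define $\Theta:=V_{\pm1}\circ S$ on $W_\pm$, and $\Theta:=S$ on the rays.
The three maps agree on the rays, so $\Theta$ is continuous off the
crack, and in particular on $[G]$. All three are homeomorphisms equal to
the identity outside $B(0,41)$, which gives (a). The set $Z_+\cup Z_-$
misses $B(0,1)$, which gives (b). All three maps are $K$-bi-Lipschitz and
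send the endpoints to the tips. In the original scale the endpoints are
at distance at least $\frac12$ from $[G]$, so (c) follows.

For (d), let $U:=B(y,s)$. If $U$ misses $Z_\mp$, then $V_{\pm1}\circ S$
is a chart over $U$. If $w=0$ on $U$, then $S$ is a chart. Otherwise $U$
contains points $y^\pm\in Z_\pm$ and a point where $w>0$. Then $U$ meets
the horizontal axis, and $2w(y^+)\le y^+_2-y^-_2<2s$. So $U$ contains a
point where $0<w<s$. It follows that $y$ is within distance $3s$ of a
tip, contrary to assumption.
\end{proof}

\begin{proposition}\label{planaropen}
For each $n$ there is a map $\Phi:\Z^2\to\R^2$ with $n$-perforated image,
such that $|\Phi(z)-\Phi(z')|$ is at least $1/(8K)$ for all $z\ne z'$,
and at most $K$ for all edges $zz'$ of $G$. For each $z$, there is a
bound on $|\Phi(z)|$ that does not depend on $n$.
\end{proposition}

\begin{proof}
Put $t_{n+1}:=\frac14$ and $t_k:=t_{k+1}/(1-30K^2/u_k)$. For large $u$,
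all the $t_k$ are at most $\frac12$. For $k=n+1,n,\dots,0$ we construct a
continuous map $\Phi_k:[G]\to\R^2$ and a set
$Y_k\subset\R^2\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(i)] Distinct points of $Y_k\cup\{0\}$ are at least $\ell_k/4$
apart, and $Y_k$ is at distance at least $1/(2K)$ from $\Phi_k([G])$.
\item[(ii)] For every $y\notin Y_k$, the map $\Phi_k$ has a chart in
$\cC(t_k)$ over the ball with centre $y$ and radius
$\frac14\min\{\dist(y,Y_k),\ell_k\}$.
\end{enumerate}
We begin with $\Phi_{n+1}:=\id$ and $Y_{n+1}:=\emptyset$.

Given $\Phi_{k+1}$ and $Y_{k+1}$, call $y\in10R_k\Z^2$ \df{free} if it is
at distance at least $20R_k$ from $Y_{k+1}\cup\{0\}$. For each free $y$
we do the following. Take a chart $\chi\in\cC(t_{k+1})$ for $\Phi_{k+1}$
over $B(y,5R_k)$. Choose a crack with diameter in $[\ell_k/4,\ell_k]$ and
an endpoint $c$ within $R_k/K$ of $\chi^{-1}(y)$; this is possible for
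large $u$. Let $\Theta$ be given by Lemma~\ref{crack} with $\ell=\ell_k$.
By Lemma~\ref{flatten}, some $\chi'\in\cC(t_k)$ is a translation on
$B(c,30\ell_k)$ and agrees with $\chi$ outside $B(c,R_k/K)$. Set
\[
\Phi_k:=\chi'\circ\Theta
\qquad\text{on }\Phi_{k+1}^{-1}\bigl(B(y,5R_k)\bigr).
\]
These sets are disjoint for different $y$. Elsewhere set
$\Phi_k:=\Phi_{k+1}$. Let $Y_k$ consist of $Y_{k+1}$ and, for each free
$y$, the images under $\chi'$ of the two tips.

The maps $\chi'$ and $\chi$ send $B(c,R_k/K)$ onto the same subset of
$B(y,2R_k)$. So in passing from $\Phi_{k+1}$ to $\Phi_k$,
\begin{equation}\label{local}
\begin{gathered}
\text{an image point moves only if it lies in }B(y,2R_k)
\text{ for a free }y,\\
\text{and it then remains in that ball.}
\end{gathered}
\end{equation}
In particular $\Phi_k$ is continuous, and equals $\chi'\circ\Theta$ on
$\Phi_k^{-1}(B(y,5R_k))$. Property (i) follows from \eqref{local} and
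Lemma~\ref{crack}(c).

Let $U$ be a ball as in (ii). If $U$ meets no ball $B(y,2R_k)$ with $y$
free, then a chart for $\Phi_{k+1}$ over $U$ serves also for $\Phi_k$.
Otherwise $U\subseteq B(y,5R_k)$ for some free $y$. If $U$ misses
$\chi'(B(c,25\ell_k))$, then $\chi'$ is a chart over $U$, by
Lemma~\ref{crack}(a). If not, then $U\subseteq\chi'(B(c,30\ell_k))$, so
on $\Phi_k^{-1}(U)$ the map $\Phi_k$ is $\Theta$ followed by a
translation. In this case Lemma~\ref{crack}(d) provides a chart. This
completes the construction.

Put $\Phi:=\Phi_0$. By (i) and (ii), there is a $K$-bi-Lipschitz chart
over the ball of radius $1/(8K)$ about each point of $\Phi([G])$. So
$\Phi$ is locally $K$-Lipschitz on $[G]$, which gives the bound for
edges. If distinct vertices had images less than $1/(8K)$ apart, they
would be covered by one chart, and their images would be at least $1/K$
apart, a contradiction.

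By (i), every point is within $40R_k$ of a point $y$ that is free at
level $k$. By Lemma~\ref{crack}(b), $\Phi_k([G])$ misses a ball of radius
$\ell_k/8$ inside $B(y,2R_k)$. By \eqref{local}, the later steps move
each point by at most $\sum_{j<k}4R_j\le r_k$. Since
$\ell_k/8-r_k\ge20r_k$, the image of $\Phi$ is $n$-perforated. Finally,
step $k$ moves nothing in $B(0,18R_k)$. So a given $z$ is moved only at
those levels $k$ with $18R_k\le|z|$, and by at most $4R_k$ at each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
We return to the $\infty$-norm, and apply Proposition~\ref{avoid} with
$T=24K\,\id$. Given $E$, take the corresponding $n$, and let $\Phi$ be as
in Proposition~\ref{planaropen}. The set $X:=\Phi(\Z^2)\times\Z^{d-2}$ is
$n$-perforated, and its points are at least $1/(12K)$ apart. Let $g$ be
the resulting map, which is $2$-bi-Lipschitz. For $z\in\Z^2$ and
$z'\in\Z^{d-2}$, define
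\[
F(z,z'):=\bigl\lfloor24K\,g(\Phi(z),z')\bigr\rfloor,
\]
with the floor taken in each coordinate. Before rounding, the images of
distinct vertices are at least $1$ apart, and those of neighbours are at
most $48K^2$ apart. So $F$ embeds $G\times\Z^{d-2}$ in $\Z^d_{[M]}$ with
$M:=48K^2+1$. It avoids $E$, and is bounded at each vertex independently
of $E$. Lemma~\ref{compact} completes the proof.
\end{proof}

\section{Avoiding the closed sites}\label{sec:avoid}

In this section we prove Proposition~\ref{avoid}. We first check that
\eqref{sum} is insensitive to the extra factors in \eqref{scales}.

\begin{lemma}\label{compare}
Let $\rho$ be any gauge, and let $v_k\ge1$ satisfy $\log v_k=O(k+1)$.
Suppose that two positive sequences satisfy
\[
x_{k+1}\le v_k\,\rho(v_kx_k),\qquad y_{k+1}\ge v_k^{-1}\rho(y_k/v_k).
\]
If $y_0/x_0$ exceeds a constant depending only on $\rho$ and $(v_k)$,
then $y_k\ge x_k$ for all $k$.
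\end{lemma}

\begin{proof}
Choose $a>0$ such that $6\log v_k\le a\frac\delta2(1+\frac\delta2)^k$ for
all $k$, and put $\theta_k:=\log(y_k/x_k)$. If
$\theta_k\ge a(1+\frac\delta2)^k$, then $\theta_k\ge2\log v_k$, and the
definition of a gauge gives
\[
\theta_{k+1}\ge(1+\delta)(\theta_k-2\log v_k)-2\log v_k
\ge a(1+\tfrac\delta2)^{k+1}.
\]
So it suffices that $\theta_0\ge a$.
\end{proof}

Taking $v_k=u_k^3$, $x_k=r_k$ and $y_k=\rho^{\circ k}(y_0)$ with $y_0$
large, we see that \eqref{sum} implies
\begin{equation}\label{rsum}
\sum_k2^{-k}\log r_k<\infty.
\end{equation}
The next lemma is a version of the sparseness lemma of \cite{DRS}. We
include the short proof.

\begin{lemma}[Islands]\label{islands}
Let $E_0$ be the image under $T^{-1}$ of the set of closed sites. If $p$
is sufficiently close to $1$, then a.s.\ there are sets
$P_0,P_1,\ldots\subset\R^d$ such that:
\begin{enumerate}
\item[(a)] each point of $E_0$ is within distance $r_k$ of a point of
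$P_k$, for some $k$;
\item[(b)] distinct points of $P_k$ are more than $r_{k+1}/10$ apart;
\item[(c)] $P_k$ misses $B(0,r_{k+1})$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_{k+1}$ be the set of $x\in E_k$ for which some $x'\in E_k$
satisfies
\begin{equation}\label{pair}
r_k<|x-x'|\le r_{k+1}/10.
\end{equation}
For $x\in T^{-1}\Z^d$, the only \df{$0$-witness} is $\{x\}$. A
\df{$(k+1)$-witness} for $x$ is the union of a $k$-witness for $x$ and a
$k$-witness for some $x'\in T^{-1}\Z^d$ satisfying \eqref{pair}. By
induction, a $k$-witness for $x$ lies within distance $r_k/5$ of $x$. So
the two halves of a witness are disjoint, and a $k$-witness has $2^k$
elements. If $x\in E_k$, then some $k$-witness for $x$ is contained in
$E_0$.

Choose $C\ge1$ such that every closed ball of radius $r\ge1$ contains at
most $Cr^d$ points of $T^{-1}\Z^d$. The number $w_k$ of $k$-witnesses for
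a given point satisfies $w_{k+1}\le Cr_{k+1}^dw_k^2$. By \eqref{rsum},
\[
\log W:=\sum_{j\ge1}2^{-j}\log(Cr_j^d)
\]
is finite, and we have $w_k\le W^{2^k}$ and $Cr_{k+1}^d\le W^{2^{k+1}}$.
Thus $E_k$ meets $B(0,r_{k+1})$ with probability at most
$(W^3(1-p))^{2^k}$. If $1-p<W^{-3}$, then a.s.\ this happens for only
finitely many $k$, and in particular $\bigcap_kE_k=\emptyset$.

Let $P_k$ be a maximal subset of $E_k\setminus E_{k+1}$ whose points are
more than $r_k$ apart. Then (a) and (c) hold, and (b) follows from the
definition of $E_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{avoid}]
Take the sets $P_k$ of Lemma~\ref{islands}. Given $E$, choose $n$ so that
each point of $T^{-1}E$ is within $r_k$ of a point of $P_k$ for some
$k\le n$. Let $X$ be $n$-perforated. We construct the inverse of $g$,
working down from level $n$.

Put $h_{n+1}:=\id$. Given $h_{k+1}$, choose for each $a\in P_k$ a point
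$y_a$ within distance $u_kR_k=r_{k+1}/u_k$ of $h_{k+1}(a)$, such that
$\dist(y_a,X)\ge10r_k$. Define
\[
h_k(x):=h_{k+1}(x)+\sum_{a\in P_k}
\Bigl(1-\frac{20|x-a|}{r_{k+1}}\Bigr)_+\bigl(y_a-h_{k+1}(a)\bigr).
\]
The summands have disjoint supports. So $h_k(a)=y_a$, and $h_k-h_{k+1}$
is $(20/u_k)$-Lipschitz and bounded by $r_{k+1}/u_k$. Hence $h:=h_0$
satisfies $\Lip(h-\id)\le40/u\le\frac12$, and $g:=h^{-1}$ satisfies
$\Lip(g-\id)\le80/u$.

For $a\in P_k$ with $k\le n$ we have
$|h(a)-y_a|\le\sum_{j<k}r_{j+1}/u_j\le r_k$. Thus
$\dist(h(a),X)\ge9r_k$, and so $\dist(a,g(X))\ge6r_k$. It follows that
$\dist(g(X),T^{-1}E)\ge5r_0\ge u$. Finally $|g(0)|\le2|h(0)|$, and
$|h(0)|$ is at most the sum of $r_{k+1}$ over the finitely many $k$ for
which $P_k$ meets $B(0,r_{k+1})$. This bound does not depend on $E$ or
$X$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We now prove Theorem~\ref{slit}(b). Let $\rho$ be a gauge for which
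\eqref{sum} fails. The scales and constants of the earlier sections are
no longer in use.

Let $b\ge16$ be a large constant. For $j\ge1$, put $h_j:=4^j$, and let
$m_j$ be the least power of $4$ that is at least $b\rho(h_j/4)$. Then
\[
m_{j+1}\ge4m_j,\qquad h_j/m_j\le4b^{-1}4^{-\delta(j-1)}.
\]
A \df{$j$-cube} is a ball $B(c,h_j)$ such that every coordinate of $c$ is
an odd multiple of $2m_j$. It is at distance at least $m_j$ from the
origin, so each point lies in only finitely many cubes.

For $j\le j'$, a $j$-cube is either contained in a given $j'$-cube or at
distance at least $m_j/2$ from it. This is clear if $j=j'$. If $j<j'$,
the centre of the larger cube lies in $4m_j\Z^d$. If $h_{j'}\le m_j$, the
distance is therefore at least $2m_j-m_j-h_j$. Otherwise $4m_j$ divides
$h_{j'}$, so the larger cube is made up of boxes of the grid $4m_j\Z^d$,
and the smaller cube is concentric with a box of this grid.

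Call the maximal cubes \df{holes}. Let $G$ be the subgraph of $\Z^d$
induced by the sites that lie in no hole.

\begin{lemma}\label{graph}
For suitable $b$, and some $\epsilon\in(0,1)$, the following hold.
\begin{enumerate}
\item[(a)] $G$ is a $\rho$-slit graph.
\item[(b)] Any vertices $z,z'$ are joined in $G$ by a path of length at
most $3d|z-z'|$.
\item[(c)] Holes of radius at least $h$ are at distance at least
$\rho(h/4)$ from each other and from the origin.
\item[(d)] A ball of radius $L\ge2$ that meets no hole of radius at least
$\epsilon L$ contains at least $L^d$ vertices of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $4^{j-1}\le r<4^j$, then every $j$-cube contains an $r$-slit, and
$m_j\le4b\rho(r)$. This gives (a). Part (c) follows from the remarks
above. In particular, the boundary sites of a hole are vertices of $G$.
For (b), take a shortest path in $\Z^d$, and replace each excursion into
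a hole by a path along its boundary that is at most three times as long.

The ball in (d) contains at least $(2L-1)^d\ge2L^d$ sites. If $h_j\le L$,
it meets at most $(L/m_j+1)^d$ of the $j$-cubes. So the number of its
sites that lie in holes is at most
\[
\sum_{j:\,h_j<\epsilon L}(L/m_j+1)^d(2h_j)^d
\le4^dL^d\Bigl(\sum_j(h_j/m_j)^d+2\epsilon^d\Bigr).
\]
This is at most $L^d$ if $b$ is large and $\epsilon$ is small.
\end{proof}

Fix $M\ge1$ and $p<1$. Put $K:=3dM$ and $C:=2(2K+2)^d$, and let
$\kappa:=\min\{\epsilon,\,1/(12K),\,1/(C+3)\}$. Let $L_0$ be a large
integer, and put $L_{k+1}:=n_kL_k$, where $n_k$ is the largest multiple
of $3$ such that
\begin{equation}\label{Lk}
n_kL_k\le\kappa\,\rho(\kappa L_k/4).
\end{equation}
If $L_0$ is large enough, then $n_k\ge L_k^{\delta/2}\ge24K$ for all $k$,
so $n_k$ grows at least exponentially. Also
$L_{k+1}\ge\frac\kappa2\rho(\kappa L_k/4)$. Apply Lemma~\ref{compare}
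with $v_k=4/\kappa$, $y_k=L_k$ and $x_k=\rho^{\circ k}(r)$, where $r$ is
a value for which \eqref{sum} fails. For large $L_0$ we obtain
\begin{equation}\label{diverge}
\sum_k2^{-k}\log n_k=\infty.
\end{equation}

A \df{$k$-cell} is an open cube $L_k(a+(0,1)^d)$ with $a\in\Z^d$. A
$0$-cell is \df{bad} if all its sites are closed. Divide each
$(k+1)$-cell into three equal slabs perpendicular to $e_1$, and call it
\df{bad} if both outer slabs contain a bad $k$-cell.

\begin{lemma}\label{bad}
Almost surely, for all large $k$, every $k$-cell contained in
$B(0,k^2L_k)$ is bad.
\end{lemma}

\begin{proof}
Let $\beta_k>0$ be the probability that a $k$-cell is bad, and put
$\nu_k:=\beta_kn_k^d/3$. By independence,
\[
\beta_{k+1}\ge(1-e^{-\nu_k})^2\ge\tfrac14\min(\nu_k,1)^2,
\]
and hence $\nu_{k+1}\ge n_{k+1}\min(\nu_k,1)^2$. If $\nu_k<1$ for all
$k$, then
\[
0>2^{-k}\log\nu_k\ge\log\nu_0+\sum_{j=1}^k2^{-j}\log n_j
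\]
for all $k$, contradicting \eqref{diverge}. So $\nu_k\ge1$ for some $k$,
and then $\nu_k\ge n_k$ for all later $k$. For these $k$ we have
$1-\beta_{k+1}\le2e^{-n_k}$. The Borel--Cantelli lemma now applies.
\end{proof}

Suppose that $F$ embeds $G$ in the open set of $\Z^d_{[M]}$. By
Lemma~\ref{graph}(b), $F$ is $K$-Lipschitz in the $\infty$-norm.
Extending each coordinate separately gives a $K$-Lipschitz map
$f:\R^d\to\R^d$. Say that a bounded open set $\Omega$ \df{covers} an open
cube $W$ if $f(\partial\Omega)$ misses $W$ and the Brouwer degree of
$f|_\Omega$ over $W$ is non-zero. In that case $W\subseteq f(\Omega)$,
and $\Omega$ covers every subcube of $W$. We also use additivity and
homotopy invariance of the degree; see \cite[Ch.~1]{Deimling}.

\begin{lemma}\label{force}
If $\Omega$ covers a bad $k$-cell $W$, then some hole of radius at least
$\kappa L_k$ is within distance $L_k$ of $\Omega\cap f^{-1}(W)$.
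\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, take $x\in\Omega$ mapping to the
centre of $W$. All sites of $W$ are closed, so $B(x,L_0/(2K))$ contains
no vertex of $G$. Any point outside the holes is within $\frac12$ of a
vertex. Hence $x$ lies in a hole of radius at least
$L_0/(2K)-\frac12\ge\kappa L_0$.

Now let $W$ be a bad $(k+1)$-cell, and write $L:=L_{k+1}$. By additivity,
some component $\Omega'$ of $\Omega\cap f^{-1}(W)$ covers $W$. Suppose,
for a contradiction, that no hole of radius at least $\kappa L$ is within
distance $L$ of $\Omega'$. By Lemma~\ref{graph}(d), each ball $B(x,L)$
with $x\in\Omega'$ then contains at least $L^d$ vertices. The injection
$F$ sends these vertices to within $(K+\frac12)L$ of the centre of $W$,
where there are at most $(2K+2)^dL^d$ sites. So at most $(2K+2)^d$ such
balls can be pairwise disjoint. Since $\Omega'$ is connected, its
diameter is at most $CL$.

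The cell $W$ contains bad $k$-cells $W_1$ and $W_2$ at distance at least
$L/3$, and $\Omega'$ covers both. By induction, for $i=1,2$ there is a
hole $Q_i$ of radius at least $\kappa L_k$ within distance $L_k$ of
$\Omega'\cap f^{-1}(W_i)$. By \eqref{Lk},
\[
\dist(Q_1,Q_2)\le(C+2)L<\rho(\kappa L_k/4),
\]
so Lemma~\ref{graph}(c) forces $Q_1=Q_2$. If this hole has radius $h$,
the Lipschitz property gives $L/3\le K(2h+4L_k)$. Since $L\ge24KL_k$, we
get $h\ge L/(12K)\ge\kappa L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slit}(b)]
The graph $G$ is connected and $\rho$-slit, by Lemma~\ref{graph}. We show
that no embedding $F$ as above exists on the event of Lemma~\ref{bad}.
Suppose that one does, and put $\lambda_k:=kL_k$. Along a subsequence,
the maps $f_k(x):=f(\lambda_kx)/\lambda_k$ converge locally uniformly to
a Lipschitz map $f_\infty$. We restrict $k$ to this subsequence.

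Fix $x$ and $t>0$. Since $\rho$ grows superlinearly, parts (c) and (d) of
Lemma~\ref{graph} show that $B(\lambda_kx,\lambda_kt)$ contains at least
$(\lambda_kt)^d$ vertices when $k$ is large. The unit cubes centred at
their images under $F$ have disjoint interiors. After rescaling, we see
that every neighbourhood of the compact set $f_\infty(\overline{B(x,t)})$
has volume at least $t^d$. Hence so does the set itself.

By Rademacher's theorem, we may choose $x$ at which $f_\infty$ is
differentiable. The derivative is invertible, since otherwise the volume
just considered would be $o(t^d)$ as $t\to0$. Choose $\mu>0$ such that
$|Df_\infty(x)v|\ge\mu|v|$ for all $v$. For a small enough fixed $t$, and
all large $k$, the map $f_k$ is within $\mu t/2$ of the affine
approximation to $f_\infty$ at $x$ throughout $\overline{B(x,t)}$. By
homotopy invariance, $\Omega_k:=B(\lambda_kx,\lambda_kt)$ therefore
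covers the cube $B(\lambda_kf_\infty(x),\lambda_k\mu t/2)$.

For large $k$, this cube lies in $B(0,k^2L_k)$ and contains a $k$-cell,
which must be bad. By Lemma~\ref{force}, there is a hole of radius at
least $\kappa L_k$ within distance $O(kL_k)$ of the origin. But by
Lemma~\ref{graph}(c) and \eqref{Lk}, every such hole is at distance at
least $\rho(\kappa L_k/4)\ge n_kL_k$ from the origin. Since
$n_k/k\to\infty$, this is a contradiction. As $M$ and $p<1$ were
arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS}
R.~Basu, V.~Sidoravicius and A.~Sly.
Lipschitz embeddings of random fields.
arXiv:1609.01273, 2016.

\bibitem{BS}
R.~Basu and A.~Sly.
Lipschitz embeddings of random sequences.
\emph{Probab. Theory Related Fields} 159:721--775, 2014.

\bibitem{BK}
D.~Burago and B.~Kleiner.
Separated nets in Euclidean space and Jacobians of biLipschitz maps.
\emph{Geom. Funct. Anal.} 8:273--282, 1998.

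\bibitem{Deimling}
K.~Deimling.
\emph{Nonlinear Functional Analysis}. Springer, 1985.

\bibitem{DDGHS}
N.~Dirr, P.~W. Dondl, G.~R. Grimmett, A.~E. Holroyd and M.~Scheutzow.
Lipschitz percolation.
\emph{Electron. Commun. Probab.} 15:14--21, 2010.

\bibitem{DRS}
B.~Durand, A.~Romashchenko and A.~Shen.
Fixed-point tile sets and their applications.
\emph{J. Comput. System Sci.} 78:731--764, 2012.

\bibitem{DKK}
M.~Dymond, V.~Kalu\v{z}a and E.~Kopeck\'a.
Mapping $n$ grid points onto a square forces an arbitrarily large
Lipschitz constant.
\emph{Geom. Funct. Anal.} 28:589--644, 2018.

\bibitem{Gacs}
P.~G\'acs.
Reliable cellular automata with self-organization.
\emph{J. Stat. Phys.} 103:45--267, 2001.

\bibitem{GH}
G.~R. Grimmett and A.~E. Holroyd.
Lattice embeddings in percolation.
\emph{Ann. Probab.} 40:146--161, 2012.

\bibitem{HM}
A.~E. Holroyd and J.~B. Martin.
Stochastic domination and comb percolation.
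\emph{Electron. J. Probab.} 19, no.~5, 1--16, 2014.

\bibitem{McM}
C.~T. McMullen.
Lipschitz maps and nets in Euclidean space.
\emph{Geom. Funct. Anal.} 8:304--314, 1998.

\end{thebibliography}

\end{document}
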